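# A short proof of Liao's global existence theorems for a zero Mach number system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao proved that the zero Mach number system, under a relation between viscosity and conductivity, has global weak solutions in $\mathbb R^d$ and is globally well posed in critical Besov spaces in $\mathbb R^2$. We give short, self-contained proofs of these results. Weak solutions come from a one-parameter scheme whose steps are two coercive problems. In the plane, regularity and uniqueness come from one linear Stokes system, with no local existence theory.

## 1. Results and previous work

Fix $d\ge2$, an interval $J=[\underline\rho,\bar\rho]\subset(0,\infty)$ containing $1$, and smooth functions $\kappa,\mu,\nu$ on $J$ with $\kappa,\mu>0$. All densities take values in $J$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$, $\|\cdot\|=\|\cdot\|_2$, and
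$$(\nabla v)_{ij}=\partial_iv_j,\qquad (\operatorname{div}F)_j=\partial_iF_{ij},\qquad Av=\tfrac12\big(\nabla v-(\nabla v)^T\big).$$

With $\sigma=\mu(\nabla v+(\nabla v)^T)+\nu(\operatorname{div}v)I$, the zero Mach number system is
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\quad \partial_t(\rho v)+\operatorname{div}(\rho v\otimes v-\sigma)+\nabla\Pi=0,\quad \operatorname{div}(v+\kappa\nabla\ln\rho)=0.\tag{1}$$
Put
$$\theta=K(\rho)=\int_1^\rho\kappa,\qquad u=v+\rho^{-1}\nabla\theta,\qquad m=\rho u-\nabla\theta,\qquad F=m\otimes u-2\mu Au.$$
Liao's relation is $\kappa=2\mu'$. It gives $\nabla\theta=2\nabla\mu$, and since $Av=Au$,
$$\rho v=\rho u-\nabla\theta,\qquad \rho v\otimes v-\sigma=F-(\nabla(2\mu v))^T-\nu(\operatorname{div}v)I.\tag{2}$$
So, with $\pi=\Pi-\partial_t\theta-\operatorname{div}(2\mu v)-\nu\operatorname{div}v$, system (1) is equivalent to
$$\partial_t\rho+\operatorname{div}m=0,\qquad \partial_t(\rho u)+\operatorname{div}F+\nabla\pi=0,\qquad \operatorname{div}u=0.\tag{3}$$

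A *weak solution* of (3) is a pair $(\rho,u)$ with the following properties.

- $\rho-1\in C([0,\infty);L^2)$ and $u\in C([0,\infty);L^2_{\rm weak})$. Both lie in $L^2_{\rm loc}([0,\infty);H^1)$, and $\operatorname{div}u=0$.
- The first equation holds in $L^2_{\rm loc}([0,\infty);H^{-1})$.
- For every $t\geq0$ and every divergence-free $\phi\in C_c^\infty([0,\infty)\times\mathbb R^d)$,
$$\Big[\int\rho u\cdot\phi\Big]_0^t=\int_0^t\!\!\int \rho u\cdot\partial_t\phi+F:\nabla\phi.\tag{4}$$

**Theorem A.** Let $\rho_0$ take values in $J$, with $\rho_0-1,\,u_0\in L^2(\mathbb R^d)$ and $\operatorname{div}u_0=0$. Then (3) has a weak solution with initial value $(\rho_0,u_0)$. It satisfies $\rho-1\in C([0,\infty);L^p)$ for $2\le p<\infty$ and, for every $t$,
$$\|\rho(t)-1\|^2+2\int_0^t\!\!\int\kappa|\nabla\rho|^2=\|\rho_0-1\|^2,\tag{5}$$
$$\int\rho|u|^2(t)+4\int_0^t\!\!\int\mu|Au|^2\le\int\rho_0|u_0|^2.\tag{6}$$
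In particular $\|u(t)\|^2+\int_0^t\|\nabla u\|^2\le C_J\|u_0\|^2$, because $2\|Au\|^2=\|\nabla u\|^2$.

**Theorem B.** If also $\rho_0-1\in H^1$, this solution and $v=u-\rho^{-1}\nabla\theta$ satisfy
$$\sup_{t\ge0}\big(\|\rho-1\|_{H^1}^2+\|v\|^2\big)+\int_0^\infty\big(\|\nabla\rho\|_{H^1}^2+\|\nabla v\|^2\big)\le C_J\big(\|\rho_0-1\|_{H^1}^2+\|u_0\|^2\big).$$
Moreover $\rho-1\in C([0,\infty);H^s)$ for $s<1$, and $v\in C([0,\infty);L^2_{\rm weak})$. If $\kappa=2\mu'$, then $(\rho,v)$ solves (1): identity (4) holds with $\rho v$ and $\rho v\otimes v-\sigma$ in place of $\rho u$ and $F$.

**Theorem C.** Let $d=2$ and write $B^s=B^s_{2,1}(\mathbb R^2)$.

(a) The solution of Theorem B is the only weak solution with its data such that $\nabla\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for all $T$. It satisfies $(\rho-1,v)\in C([0,\infty);H^1\times L^2)$.

(b) Let $\kappa=2\mu'$, $\rho_0-1\in B^1$, $v_0\in B^0$ and $\operatorname{div}(v_0+\kappa(\rho_0)\nabla\ln\rho_0)=0$. Then (1) has a unique global solution with these data such that, for all $T$,
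$$\rho-1\in C([0,T];B^1)\cap L^1(0,T;B^3),\quad v\in C([0,T];B^0)\cap L^1(0,T;B^2),\quad \nabla\Pi\in L^1(0,T;B^0).$$

### Previous work

These statements contain Theorems 1.1, 1.2 and 1.4 of Liao [9]. The relation $\kappa=2\mu'$ is due to Bresch, Essoufi and Sy [2], who obtained weak solutions in bounded domains. Cai, Liao and Sun [4] proved two-dimensional uniqueness for a model of that type. Bresch, Giovangigli and Zatorska [3] relaxed the relation on the torus, using a more elaborate approximation. Kacedan and Soga [8] used time discretization and the Lax–Milgram lemma for a related model in a bounded domain, with constant diffusivity, $H^1$ density and a smallness condition.

For the statements above, the simplest proofs I know of are Liao's.

- For Theorem A she mollifies the system, solves two linearized problems in $H^\infty$, estimates the pressure at every order, and finds a fixed point of a compact map. She then removes the mollification using strong convergence of $\nabla\rho$ and P.-L. Lions' compactness theory.
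- For Theorem B she treats $d=2$ and $d=3$ separately, with a second regularization parameter for $d=3$.
- For Theorem C(b) she combines higher-order estimates with the critical local well-posedness theorem and the parabolic Besov estimates of Danchin and Liao [5].

### What is new

Theorems A and B are proved here with one approximation and one limit, without the pressure and without smooth densities. The velocity is band-limited, and the same discrete mass flux appears in both equations. This makes the momentum step coercive although the flux is only in $L^2$.

Theorem C is proved without [5] and without a continuation argument. The pair $(u,\nabla^\perp\theta)$ solves a linear Stokes system that propagates $H^1$ and $B^0$ regularity, given only the energy bounds on its coefficients.

The proofs also settle two points left open in [9]: Theorem B for $d\ge4$, and the uniqueness in Theorem C(a).

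Several ingredients are borrowed. Time discretization is used as in [8]. Compactness through time translates goes back to Kazhikhov and J.-L. Lions; see [12]. Testing with $\Delta K(\rho)$ is from [9]. Time weights in uniqueness proofs appear in [6, 11]; see also [7] for a Boussinesq system with variable diffusion. The interpolated Neumann series in §4.5 is in the spirit of Meyers [10]. No theorem from these papers is used.

## 2. Proof of Theorem A

We use Zarantonello's form of the Lax–Milgram lemma: *if $H$ is a Hilbert space and $\Lambda:H\to H'$ is Lipschitz with $\langle\Lambda x-\Lambda y,x-y\rangle\ge c_0\|x-y\|_H^2$, $c_0>0$, then $\Lambda$ is bijective.* Indeed, after identifying $H'$ with $H$, the map $x\mapsto x-\varepsilon(\Lambda x-f)$ is a contraction for small $\varepsilon>0$.

Extend $\kappa$ by constants outside $J$, so that $K$ is bi-Lipschitz on $\mathbb R$, and let $\underline\kappa=\min\kappa$. Let $S_N$ be the Fourier projection onto $\{|\xi|\le N\}$. Let $V_N$ be the space of divergence-free $L^2$ fields fixed by $S_N$.

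### Step 1. The scheme

For small $h>0$ put $N=h^{-1/(4d)}$ and $(\rho^0,u^0)=(\rho_0,S_Nu_0)$. Given $(\rho^-,u^-)=(\rho^{n-1},u^{n-1})$, we seek $(\rho,u)=(\rho^n,u^n)\in(1+H^1)\times V_N$ such that
$$\int(\rho-\rho^-)\psi=h\int m\cdot\nabla\psi\quad(\psi\in H^1),\qquad m=\rho u^--\nabla K(\rho),\tag{7}$$
$$\int(\rho u-\rho^-u^-)\cdot\phi=h\int F:\nabla\phi\quad(\phi\in V_N),\qquad F=m\otimes u-2\mu(\rho)Au.\tag{8}$$
Assume inductively that $\rho^-\in J$ and $\int\rho^-|u^-|^2\le\bar\rho\|u_0\|^2$. Bernstein's inequality gives
$$\|u^-\|_\infty^4\le CN^{2d}=Ch^{-1/2}.\tag{9}$$
Hence $h\|u^-\|_\infty^2\le\underline\kappa$ for small $h$, independently of $n$.

*The density.* In the unknown $\theta=K(\rho)$, the difference of the two sides of (7) is a Lipschitz map $H^1\to H^{-1}$. If $\delta$ denotes the difference between two arguments, then $\delta\rho\,\delta\theta\ge\underline\kappa|\delta\rho|^2$, so
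$$\int\delta\rho\,\delta\theta-h\,\delta\rho\,u^-\!\cdot\nabla\delta\theta+h|\nabla\delta\theta|^2\ \ge\ \frac12\int\big(\delta\rho\,\delta\theta+h|\nabla\delta\theta|^2\big).$$
The map is therefore strongly monotone, and (7) has a solution.

Take $\psi=(\rho-\bar\rho)_+$. The transport term vanishes because $\rho\nabla\psi=\nabla(\psi^2/2+\bar\rho\psi)$. Thus $\|\psi\|^2\le\int(\rho-\rho^-)\psi\le0$. The same holds for $\psi=\min(\rho-\underline\rho,0)$, so $\rho\in J$. Taking $\psi=\rho-1$ gives
$$\|\rho-1\|^2+\|\rho-\rho^-\|^2+2h\int\kappa|\nabla\rho|^2=\|\rho^--1\|^2.\tag{10}$$

*The velocity.* Equation (8) is linear in $u$. Its bilinear form is bounded on $V_N$, since $m\in L^2$ and $\|\nabla\phi\|_\infty+\|\nabla\phi\|\le C_N\|\phi\|$. For any $u\in V_N$, equation (7) with $\psi=|u|^2/2$ reads
$$h\int (m\otimes u):\nabla u=\frac12\int(\rho-\rho^-)|u|^2.$$
The quadratic form of (8) is therefore $\frac12\int(\rho+\rho^-)|u|^2+2h\int\mu|Au|^2$, which is coercive. So (8) has a solution, and $\phi=u$ gives
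$$\int\rho|u|^2+\int\rho^-|u-u^-|^2+4h\int\mu|Au|^2=\int\rho^-|u^-|^2.\tag{11}$$
This closes the induction.

### Step 2. Compactness

For $t\in((n-1)h,nh]$, let $\rho_h,u_h,m_h,F_h$ be the quantities of step $n$, and let $t_h=nh$. By (10) and (11), $\rho_h-1$ and $u_h$ are bounded in $L^\infty(0,\infty;L^2)$, and their gradients are bounded in $L^2(0,\infty;L^2)$. Summing (7) and (8) gives
$$\int(\rho_h(t)-\rho_0)\psi=\int_0^{t_h}\!\!\!\int m_h\cdot\nabla\psi,\qquad \int(\rho_hu_h(t)-\rho_0u^0)\cdot\phi=\int_0^{t_h}\!\!\!\int F_h:\nabla\phi.\tag{12}$$
Fix $k>d/2+1$. Then
$$\|m_h\|\le C(1+\|\nabla\rho_h\|),\qquad \Big|\int F_h:\nabla\phi\Big|\le C(\|m_h\|+\|\nabla u_h\|)\|\phi\|_{H^k}.\tag{13}$$

Now write $\delta f=f(t+s)-f(t)$, where $s>0$ and $s+h\le1$. By (12) and (13),
$$\Big|\int\delta\rho_h\,\psi\Big|\le C\sqrt{s+h}\,\|\psi\|_{H^1},\qquad \Big|\int\delta(\rho_hu_h)\cdot\phi\Big|\le C\sqrt{s+h}\,\|\phi\|_{H^k}\quad(\phi\in V_N).$$
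Since $\rho_h(t+s)\delta u_h=\delta(\rho_hu_h)-u_h(t)\delta\rho_h$, the choice $\psi=u_h(t)\cdot\phi$ yields
$$\Big|\int\rho_h(t+s)\,\delta u_h\cdot\phi\Big|\le C\sqrt{s+h}\,(1+\|u_h(t)\|_{H^1})\|\phi\|_{H^k}.$$
For $\lambda\ge1$, take $\phi=S_\lambda\delta u_h$ here, and $\psi=S_\lambda\delta\rho_h$ in the first bound. Using $\|f-S_\lambda f\|\le\lambda^{-1}\|\nabla f\|$, we obtain
$$\int_0^T\big(\|\delta\rho_h\|^2+\|\delta u_h\|^2\big)dt\le C_T\big(\lambda^k\sqrt{s+h}+\lambda^{-1}\big).$$
With $\lambda=(s+h)^{-1/(2k+2)}$, the right side tends to $0$ with $s+h$. Along a sequence $h\to0$, time translates are thus uniformly small, since any finite number of terms can be handled individually. The gradient bounds control space translates. By the Kolmogorov–Riesz theorem, a subsequence converges to some $(\rho,u)$ in $L^2_{\rm loc}([0,\infty)\times\mathbb R^d)$.

### Step 3. The limit

We may assume that $(\rho_h,u_h)(t)$ converges in $L^2_{\rm loc}(\mathbb R^d)$ for all $t$ in a set $E$ of full measure. The gradients converge weakly, and $u_h(\cdot-h)\to u$ in $L^2_{\rm loc}$ by (11). Hence $m_h\rightharpoonup m$ in $L^2_{\rm loc}$ and $F_h\rightharpoonup F$ in $L^1_{\rm loc}$.

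Let $\psi,\phi\in C_c^\infty(\mathbb R^d)$ with $\operatorname{div}\phi=0$, and use $\psi$ and $S_N\phi$ in (12). Since $S_N\phi\to\phi$ in $H^k$, (13) lets us pass to the limit. For $t\in E$,
$$\int(\rho(t)-\rho_0)\psi=\int_0^t\!\!\int m\cdot\nabla\psi,\qquad\int(\rho u(t)-\rho_0u_0)\cdot\phi=\int_0^t\!\!\int F:\nabla\phi.\tag{14}$$
Inequality (6) holds for $t\in E$, by (11) and lower semicontinuity.

We have $\rho-1\in L^2_{\rm loc}H^1$ and $\partial_t\rho=-\operatorname{div}m\in L^2_{\rm loc}H^{-1}$. By the Lions–Magenes lemma, $\rho-1\in C([0,\infty);L^2)$ and
$$\frac{d}{dt}\|\rho-1\|^2=2\int m\cdot\nabla\rho=-2\int\kappa|\nabla\rho|^2.$$
As $\rho(0)=\rho_0$ by (14), this is (5). Continuity in $L^p$ follows because $\rho$ is bounded.

Next let $t\ge0$ and $E\ni t_n\to t$. Any weak limit point $w$ of $u(t_n)$ is divergence-free and satisfies (14) in place of $u(t)$. There is only one such field. Indeed, the difference $z$ of two satisfies $\int\rho(t)z\cdot\phi=0$ for all divergence-free test fields, hence by density for $\phi=z$.

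Define $u(t)=w$. This changes nothing on $E$ and gives $u(0)=u_0$. Now (14) holds for all $t$, so the same argument with arbitrary $t_n\to t$ shows that $u$ is weakly continuous. Inequality (6) extends to all $t$ by lower semicontinuity.

Finally, let $\phi$ depend on time. Apply (14) at time $\tau$ to $\partial_\tau\phi(\tau)$ and integrate over $(0,t)$. Fubini's theorem, together with (14) at time $t$ for $\phi(t)$, gives (4). ∎

## 3. Proof of Theorem B

In every dimension, $\theta\in H^2\cap L^\infty$ satisfies
$$\|\nabla\theta\|_4^2\le3\|\theta\|_\infty\|\Delta\theta\|.\tag{15}$$
After mollification, this follows from $\int|\nabla\theta|^4=-\int\theta\operatorname{div}(|\nabla\theta|^2\nabla\theta)$ and $\|\nabla^2\theta\|=\|\Delta\theta\|$.

Equation (7) says $\rho-\rho^-=h(\Delta\theta-u^-\!\cdot\nabla\rho)$, so $\theta\in H^2$. Write $\theta-\theta^-=\hat\kappa(\rho-\rho^-)$, where $\hat\kappa\ge\underline\kappa$ and $|\hat\kappa-\kappa(\rho)|\le C|\rho-\rho^-|$. Then
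$$\frac{\theta-\theta^-}h-\hat\kappa\Delta\theta=-u^-\!\cdot\nabla\theta+(\kappa(\rho)-\hat\kappa)\,u^-\!\cdot\nabla\rho.$$
Multiply by $-\Delta\theta$ and integrate. After an integration by parts, the first term on the right contributes at most
$$\|\nabla u^-\|\|\nabla\theta\|_4^2\le C\|\nabla u^-\|\|\Delta\theta\|.$$
The second contributes at most
$$C\|u^-\|_\infty\|\rho-\rho^-\|_4\|\nabla\theta\|_4\|\Delta\theta\|\le C\|u^-\|_\infty\|\rho-\rho^-\|^{1/2}\|\Delta\theta\|^{3/2}.$$
By Young's inequality,
$$\|\nabla\theta\|^2+h\underline\kappa\|\Delta\theta\|^2\le\|\nabla\theta^-\|^2+Ch\|\nabla u^-\|^2+Ch\|u^-\|_\infty^4\|\rho-\rho^-\|^2.$$
Sum over the steps. The last terms total $O(h^{1/2})$, by (9) and (10). Also $h\|\nabla u^0\|^2\le hN^2\|u_0\|^2\to0$. Using (11) and letting $h\to0$,
$$\sup_t\|\nabla\theta\|^2+\int_0^\infty\|\nabla^2\theta\|^2\le C_J\big(\|\nabla\rho_0\|^2+\|u_0\|^2\big).$$

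For smooth $\Phi$, (15) gives $\|\nabla^2\Phi(\theta)\|\le C\|\nabla^2\theta\|$. Since $\rho=K^{-1}(\theta)$ and $v=u-\nabla\Phi(\theta)$ with $\Phi'=1/K^{-1}$, the estimate of Theorem B follows. A function that is continuous in $L^2$ and bounded in $H^1$ is continuous in $H^s$ for $s<1$, and weakly continuous in $H^1$. This gives the continuity statements. The weak form of (1) follows from (2) and (4), because the extra terms vanish against divergence-free fields. ∎

## 4. Proof of Theorem C

Let $d=2$ and fix $T$. Put $Q_\tau=(0,\tau)\times\mathbb R^2$ and $X_\tau=L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^1)$. With constants independent of $\tau$,
$$X_\tau\subset L^4(0,\tau;H^{1/2})\subset L^4(Q_\tau).$$
Let $(\rho,u)$ be **any** weak solution with $\nabla\theta\in X_T$. Constants may now depend on $T$ and on the $X_T$ norms of $u$ and $\nabla\theta$.

### 4.1. One linear system

Since $\partial_t\rho=\Delta\theta-u\cdot\nabla\rho\in L^2(Q_T)$, the chain rule gives
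$$\partial_t\theta=\kappa\Delta\theta-u\cdot\nabla\theta\in L^2(Q_T).\tag{16}$$
In particular $\theta\in C([0,T];H^1)$.

Let $\nabla^\perp=(-\partial_2,\partial_1)$, $\operatorname{curl}=\nabla^\perp\cdot$, and $g=\nabla^\perp\theta$. Then
$$\operatorname{div}(2\mu Au)=\nabla^\perp(\mu\operatorname{curl}u),\qquad\Delta\theta=\operatorname{curl}g,\qquad\nabla^\perp(u\cdot\nabla\theta)=u\cdot\nabla g-g\cdot\nabla u.$$
For a pair $W=(w_1,w_2)$ of divergence-free fields define, componentwise,
$$\mathcal LW=r\partial_tW-\nabla^\perp(a\operatorname{curl}W)+M\nabla W,$$
$$r=(\rho,1),\qquad a=(\mu,\kappa),\qquad M\nabla W=(m\cdot\nabla w_1,\ u\cdot\nabla w_2-g\cdot\nabla w_1).$$
For weakly continuous $W\in X_T$, the equation $\mathcal LW=f$ is understood modulo gradients. That is, for all $t'<t$ and all divergence-free pairs $\phi\in H^1$,
$$\Big[\int rW\cdot\phi\Big]_{t'}^t=\int_{t'}^t\!\int\big((\partial_tr)W-M\nabla W+f\big)\cdot\phi-a\operatorname{curl}W\operatorname{curl}\phi.\tag{17}$$
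By (4) and (16), the pair $U=(u,g)$ satisfies
$$\mathcal LU=0.$$
The entries of $M$, and of the gradient of any smooth function of $\rho$, are finite sums of terms $\varphi(\rho)U_i$ with $\varphi$ smooth. We call such coefficients *of type $U$*.

**Lemma 1.** If $\mathcal LW=f\in L^{4/3}(Q_T)$ and $W(0)=0$, then $\|W\|_{X_\tau}\le C\|f\|_{L^{4/3}(Q_\tau)}$ for all $\tau\le T$. The same holds from any other initial time.

*Proof.* For $t<0$, extend $W$ and $f$ by $0$, and $r$ by $r(0)$. Let a minus sign denote evaluation at $t-s$. Then
$$r|W|^2-r^-|W^-|^2=(rW-r^-W^-)\cdot(W+W^-)-(r-r^-)W\cdot W^-.$$
Integrate over $Q_\tau$, use (17) with $\phi=W+W^-$, divide by $s$, and let $s\to0$. The time averages of $(\partial_tr)W-M\nabla W+f$ converge in $L^{4/3}(Q_\tau)$. Those of $a\operatorname{curl}W$ and $\partial_tr$ converge in $L^2(Q_\tau)$. Also $W^-\to W$ in $L^4(Q_\tau)\cap L^2H^1$. So, for a.e. $\tau$,
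$$\int r|W|^2(\tau)+2\int_{Q_\tau}a|\operatorname{curl}W|^2=\int_{Q_\tau}(\partial_tr)|W|^2+2(f-M\nabla W)\cdot W.$$
We have $\|\operatorname{curl}W\|=\|\nabla W\|$ and $\|W\|_4^2\le C\|W\|\|\nabla W\|$. At each time, the terms on the right without $f$ are therefore at most
$$\varepsilon\|\nabla W\|^2+C_\varepsilon\big(\|\partial_tr\|^2+\|U\|_4^4\big)\|W\|^2.$$
Gronwall's inequality gives $\|W\|_{X_\tau}^2\le C\|f\|_{L^{4/3}(Q_\tau)}\|W\|_{L^4(Q_\tau)}$, and the lemma follows. ∎

### 4.2. Removing the pressure

Let $\mathbb P$ be the Leray projector and $b=1-r/\bar\rho$, so that $0\le b\le q:=1-\underline\rho/\bar\rho<1$. At each time, the series
$$\mathcal T=\bar\rho^{-1}\sum_{n\ge0}(\mathbb Pb)^n\,\mathbb P$$
converges in the operator norm of $L^2$. It satisfies $\operatorname{div}\mathcal TG=0$ and $\mathbb P(r\mathcal TG)=\mathbb PG$. With $c=a/r$, set
$$\mathcal AW=\nabla^\perp(c\operatorname{curl}W)+\mathcal T\big(c(\operatorname{curl}W)\nabla^\perp r-M\nabla W\big).$$
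Then $\mathcal AW$ is divergence-free, and
$$\mathbb P(r\mathcal AW)=\mathbb P\big(\nabla^\perp(a\operatorname{curl}W)-M\nabla W\big).\tag{18}$$
Since $\nabla^\perp\operatorname{curl}W=\Delta W$, there are $M_1,M_2$ of type $U$ such that
$$\mathcal AW=c\Delta W+\mathcal RW,\qquad\mathcal RW=M_1\nabla W+\mathcal T(M_2\nabla W),\qquad\|\mathcal RW\|\le C\|U\|_4\|\nabla W\|_4.\tag{19}$$

Given $t_0\in[0,T)$, let $W_N$ solve
$$\partial_tW_N=S_N\mathcal AW_N,\qquad W_N(t_0)=S_NU(t_0).\tag{20}$$
This is a linear ordinary differential equation in $V_N\times V_N$ with bounded coefficients.

**Lemma 2.** If $(W_N)$ is bounded in $L^\infty(t_0,T;L^2)\cap L^1(t_0,T;H^2)$, then along a subsequence $W_N(t)\rightharpoonup U(t)$ for every $t\in[t_0,T]$. Moreover $\partial_tU=\mathcal AU$ on $(t_0,T)$.

*Proof.* By interpolation, a subsequence converges weakly in $L^{4/3}H^{3/2}$ to some $W$. The linear map $\mathcal A$ is bounded from that space to $L^1H^{-1}$. Hence, for every $t$,
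$$W_N(t)\rightharpoonup U(t_0)+\int_{t_0}^t\mathcal AW,$$
and the right side is a representative of $W$. By Fatou's lemma $W\in L^\infty L^2\cap L^1H^2\subset L^2H^1$, so $\partial_tW=\mathcal AW\in L^1L^2$ by (19). The product rule and (18) give $\mathcal LW=0$. Lemma 1, applied to $W-U$, gives $W=U$. ∎

### 4.3. Smoothing

For a.e. $t_0$ we have $U(t_0)\in H^1$. Pair (20) with $W_N-\Delta W_N$. By (19), the bound $\|\nabla W_N\|_4^2\le C\|W_N\|_{H^1}\|W_N\|_{H^2}$ and Young's inequality,
$$\frac d{dt}\|W_N\|_{H^1}^2+c_0\|W_N\|_{H^2}^2\le C(1+\|U\|_4^4)\|W_N\|_{H^1}^2$$
for some $c_0>0$. Gronwall's inequality, Lemma 2 and (19) give
$$\|U(t)\|_{H^1}^2+\int_{t_0}^t\big(\|U\|_{H^2}^2+\|\partial_tU\|^2\big)\le C\|U(t_0)\|_{H^1}^2.$$
Integrating over $t_0\in(0,t)$, we conclude that
$$\sqrt t\,\nabla U\in X_T,\qquad\sqrt t\,\partial_tU\in L^2(Q_T).\tag{21}$$

In particular $u$ is continuous in $L^2$ for $t>0$. For the solution of Theorem B, (6) turns the weak convergence $\sqrt\rho\,u(t)\rightharpoonup\sqrt{\rho_0}\,u_0$ as $t\to0$ into strong convergence. Together with $\theta\in C([0,T];H^1)$, this proves the continuity statement in (a).

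### 4.4. Uniqueness

Let $(\tilde\rho,\tilde u)$ be a second solution in the same class with the same data. It also satisfies (21). Put
$$W=U-\tilde U,\qquad\eta=\theta-\tilde\theta,\qquad Y=\|W\|_{X_\tau},\qquad Z=\|t^{-1/2}\eta\|_{L^4(Q_\tau)}.$$
The obstacle noted in [9] is that $Y$ does not control $\sup|\eta|$. We use $Z$ instead. Since $\eta(0)=0$, Ladyzhenskaya's inequality in space and Hardy's inequality in time give
$$Z^2\le C\|\eta/t\|_{L^2(Q_\tau)}\sup_{t\le\tau}\|\nabla\eta\|\le CY\|\partial_t\eta\|_{L^2(Q_\tau)}<\infty.$$
By (16),
$$\partial_t\eta=\kappa\Delta\eta+(\kappa-\tilde\kappa)\Delta\tilde\theta-u\cdot\nabla\eta-(u-\tilde u)\cdot\nabla\tilde\theta.$$
As $\sqrt t\,\Delta\tilde\theta\in L^4(Q_T)$, this gives $\|\partial_t\eta\|_{L^2(Q_\tau)}\le C(Y+Z)$. So $Z^2\le CY(Y+Z)$, and hence $Z\le CY$.

For $t>0$ we have $\mathcal LW=f:=(\tilde{\mathcal L}-\mathcal L)\tilde U$. The coefficients satisfy
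$$|r-\tilde r|+|a-\tilde a|\le C|\eta|,\qquad|\nabla(a-\tilde a)|+|M-\tilde M|\le C(|W|+|\eta||\tilde U|).$$
Therefore
$$|f|\le C|\eta|H+C|W||\nabla\tilde U|,\qquad H=|\partial_t\tilde U|+|\nabla^2\tilde U|+|\tilde U||\nabla\tilde U|,$$
and $\sqrt t\,H\in L^2(Q_T)$ by (21). By Hölder's inequality $f\in L^{4/3}(Q_T)$, so (17) holds down to $t'=0$. Lemma 1 yields
$$Y\le C\big(\|\sqrt t\,H\|_{L^2(Q_\tau)}+\|\nabla\tilde U\|_{L^2(Q_\tau)}\big)Y.$$
Thus $Y=0$ for small $\tau$. The set of times at which the solutions agree is closed, and the argument can be restarted at any such time. This proves (a).

### 4.5. Besov regularity

Let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley blocks. Their spectra lie in $\{2^j\le|\xi|\le2^{j+2}\}$ for $j\ge0$, and in $\{|\xi|\le2\}$ for $j=-1$. Recall that $\|f\|_{B^s}=\sum_j2^{js}\|\Delta_jf\|$. We include the proof of the following standard estimates.

**Lemma 3.** Let $\alpha$ be a constant plus an $L^2$ function.

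1. Multiplication by $\alpha$ has norm at most $C(\|\alpha\|_\infty+\|\nabla\alpha\|)$ on $H^{\pm1/2}$ and on $B^0$.
2. $\|\alpha f\|_{B^0}\le C\|\alpha\|_{H^{1/2}}\|f\|_{B^{1/2}}$.
3. $\sum_j\|[\Delta_j,\alpha]f\|\le C\|\nabla\alpha\|_{H^{1/2}}\|f\|_{B^{-1/2}}$.

*Proof.* Let $f_k=\Delta_kf$. If $|j-k|\ge3$, then $[\Delta_j,\alpha]f_k=\Delta_j(\alpha f_k)$, and only the frequencies $|\xi|\ge2^{\max(j,k)-1}$ of $\alpha$ contribute. Apply Bernstein's inequality to $f_k$ (from $L^2$ to $L^\infty$) if $k<j$, and to $\Delta_j$ (from $L^1$ to $L^2$) if $j<k$. For $\gamma>0$ this gives
$$\|\Delta_j(\alpha f_k)\|\le C2^{\min(j,k)-\gamma\max(j,k)}\|\alpha\|_{\dot H^\gamma}\|f_k\|\le C2^{-\min(\gamma,1)|j-k|}\,\|\alpha\|_{\dot H^\gamma}\,2^{(1-\gamma)k}\|f_k\|.$$
Use this with $\gamma=1,\frac12,\frac32$ for the three claims. For $|j-k|\le2$ use, respectively,
$$\|\alpha f_k\|\le\|\alpha\|_\infty\|f_k\|,\qquad\|\alpha f_k\|\le\|\alpha\|_4\|f_k\|_4,\qquad\|[\Delta_j,\alpha]f_k\|\le C2^{-j}\|\nabla\alpha\|_4\|f_k\|_4,$$
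together with $\|f_k\|_4\le C2^{k/2}\|f_k\|$ and $H^{1/2}\subset L^4$. The commutator bound follows by writing $\Delta_j$ as a convolution, since $\|\alpha(\cdot-y)-\alpha\|_4\le|y|\|\nabla\alpha\|_4$. Young's inequality for sequences finishes the proof. ∎

By part 1, $\mathbb Pb$ has norm at most some $C_1$ on $H^{\pm1/2}$, uniformly in $t$. Its norm on $L^2$ is at most $q<1$. By interpolation, its norm on $H^{\pm s}$ is at most $q^{1-2s}C_1^{2s}$, which is less than $1$ for small $s>0$. So $\mathcal T$ is uniformly bounded on $H^{\pm s}$. Hence $\|\Delta_j\mathcal T\Delta_kG\|\le C2^{-s|j-k|}\|\Delta_kG\|$, and $\mathcal T$ is uniformly bounded on $B^0$.

Part 1 also shows that coefficients of type $U$ have $H^{1/2}$ norm at most $C\|U\|_{H^{1/2}}$. Parts 2 and 3 then give
$$\|\mathcal RW\|_{B^0}+\sum_j\|[\Delta_j,c]\Delta W\|\le C\|U\|_{H^{1/2}}\|W\|_{B^{3/2}}.\tag{22}$$

To change variables we use two textbook facts [1, §2.8]. First, $B^1\subset L^\infty$ is an algebra. Second, $\|\Phi(f)\|_{B^s}\le C(\Phi,s,\|f\|_\infty)\|f\|_{B^s}$ for $s>0$ and smooth $\Phi$ with $\Phi(0)=0$. Together they imply that $f\mapsto\Phi(f)$ is continuous on $B^1$.

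For the data in (b), these facts give $U(0)\in B^0\subset L^2$. Take the solution of Theorem B, and consider (20) with $t_0=0$. The block $z=\Delta_jW_N$ satisfies
$$\frac12\frac d{dt}\|z\|^2+\int c|\nabla z|^2\le\big(\|\nabla c\|_4\|\nabla z\|_4+\|[\Delta_j,c]\Delta W_N\|+\|\Delta_j\mathcal RW_N\|\big)\|z\|.$$
Here $\|\nabla z\|_4\le C2^{3j/2}\|z\|$ and $\|\nabla z\|^2\ge(4^j-1)\|z\|^2$. Divide by $\|z\|$, noting that $\frac d{dt}\|z\|=0$ a.e. where $z=0$, and sum over $j$. By (22) and Hölder's inequality,
$$\frac d{dt}\|W_N\|_{B^0}+c_0\|W_N\|_{B^2}\le C(1+\|U\|_{H^{1/2}})\|W_N\|_{B^0}^{1/4}\|W_N\|_{B^2}^{3/4}.$$
Since $U\in L^4H^{1/2}$, Young's and Gronwall's inequalities bound $W_N$ in $L^\infty B^0\cap L^1B^2$.

By Lemma 2 and Fatou's lemma, $U$ lies in this space. By (22) and Lemma 3, $\partial_tU=c\Delta U+\mathcal RU\in L^1B^0$. Hence
$$U\in C([0,T];B^0)\cap L^1(0,T;B^2),\qquad\theta\in C([0,T];B^1)\cap L^1(0,T;B^3).$$
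The claims on $\rho=K^{-1}(\theta)$ and $v=u-\nabla\Phi(\theta)$ follow by composition.

For the pressure, Lemma 3 gives
$$\nabla\pi=-\rho\partial_tu-m\cdot\nabla u+\nabla^\perp(\mu\operatorname{curl}u)\in L^1B^0.$$
Also $\Pi-\pi=\partial_t\theta+(2\mu+\nu)\operatorname{div}v+2v\cdot\nabla\mu$. We know that $\nabla\partial_t\theta\in L^1B^0$. The other two terms lie in $L^1B^1$ by the algebra property, since $\operatorname{div}v\in L^1B^1$ and $v,\nabla\mu\in L^2B^1$. Thus $\nabla\Pi\in L^1B^0$.

Finally, any solution in the class of (b) has $u,\nabla\theta\in X_T$, and it solves (3) by (2). It is therefore unique by (a). ∎

## References

1. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
2. D. Bresch, E. H. Essoufi, M. Sy, Effect of density dependent viscosities on multiphasic incompressible fluid models, *J. Math. Fluid Mech.* 9 (2007).
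3. D. Bresch, V. Giovangigli, E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part I. Well posedness for zero Mach number systems, *J. Math. Pures Appl.* 104 (2015); arXiv:1411.5482.
4. X. Cai, L. Liao, Y. Sun, Global regularity for the initial value problem of a 2-D Kazhikhov–Smagulov type model, *Nonlinear Anal.* 75 (2012).
5. R. Danchin, X. Liao, On the well-posedness of the full low Mach number limit system in general critical Besov spaces, *Commun. Contemp. Math.* 14 (2012); arXiv:1202.0016.
6. T. Hao, F. Shao, D. Wei, Z. Zhang, Global well-posedness of inhomogeneous Navier–Stokes equations with bounded density, arXiv:2406.19907.
7. Z. He, X. Liao, On the two-dimensional Boussinesq equations with temperature-dependent thermal and viscosity diffusions in general Sobolev spaces, arXiv:2107.04489.
8. E. Kacedan, K. Soga, Existence of global weak solutions of inhomogeneous incompressible Navier–Stokes equations with mass diffusion, arXiv:2303.08679.
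9. X. Liao, A global existence result for a zero Mach number system, *J. Math. Fluid Mech.* 16 (2014); arXiv:1403.3154.
10. N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, *Ann. Scuola Norm. Sup. Pisa* 17 (1963).
11. M. Paicu, P. Zhang, Z. Zhang, Global unique solvability of inhomogeneous Navier–Stokes equations with bounded density, *Comm. Partial Differential Equations* 38 (2013).
12. J. Simon, Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure, *SIAM J. Math. Anal.* 21 (1990).
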